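# Tight Bounds on the Facet Complexity of the Odd-Red Bipartite Perfect Matching Polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** The odd-red perfect matching polytope of a bipartite graph with red and blue edges is the convex hull of the perfect matchings with an odd number of red edges. Nägele, Nöbel, and Zenklusen showed that, on $n$ vertices, it can have exponentially many facets that need coefficients of size $\Omega(n)$ and $\Omega(\sqrt n)$ different coefficients.

We determine the worst case of all three quantities in terms of the numbers $n$ of vertices, $m$ of edges, and $r\ge3$ of red edges. With $\rho=\min\{r,n\}$, the number of facets is $\binom{m+\rho n}{m}^{\Theta(1)}$, the size of the coefficients is $(1+\rho n/m)^{\Theta(m)}$, and the number of different coefficients is $\Theta(m)$. One family of facets attains all three bounds. In particular, graphs of maximum degree three can need coefficients of size $m^{\Omega(m)}$, which is the worst possible behavior of a $0/1$-polytope. Three red edges can force exponential coefficients, whereas $\{0,\pm1\}$ suffices for two. We also construct facets that need $(1-o(1))\,n^2/4$ different coefficients. The lower bounds extend to exact matching polytopes and to bimodular integer programs.

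## 1 Introduction

A single parity constraint can change the polytope of a combinatorial problem drastically, even when the problem stays easy. We measure this effect for the following problem.

> **Bipartite Odd-Red Perfect Matching:** In a bipartite graph $G=(V,E)$ with red edges $R\subseteq E$, find a perfect matching $M$ for which $|M\cap R|$ is odd.

Its polytope is
$$P_{(G,R)}:=\operatorname{conv}\{\chi^M: M\text{ is a perfect matching of }G,\ |M\cap R|\text{ is odd}\}.$$

Two lines of research lead to this polytope. The first concerns *bimodular* integer programs, whose constraint matrices have full column rank and maximal minors in $\{0,\pm1,\pm2\}$. Artmann, Weismantel, and Zenklusen [AWZ17], building on Veselov and Chirkov [VC09], solve these in polynomial time. Optimization over $P_{(G,R)}$ is a special case.

The second concerns Exact Matching, where the number of red edges is prescribed. It has a classical randomized algorithm [MVV87], and a deterministic one for bipartite graphs has recently been announced [Du26]. With derandomization in mind, Jia, Svensson, and Yuan [JSY23] proved that the exact and the odd-red polytope have exponential extension complexity. They also proposed a relaxation of $P_{(G,R)}$ with $0/1$ coefficients.

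Arbitrary $0/1$-polytopes provide a benchmark. In $\mathbb R^m$, they have at most $m^{O(m)}$ facets [FKR00], and integer coefficients of size $m^{O(m)}$ suffice to describe them. Both bounds are attained by polytopes designed for this purpose: see [BP01, CF26] for the number of facets and [AV97, Zie00] for the coefficients. Qu and Lee [QL26] obtain equally large coefficients for certain Minkowski sums of simplices.

### 1.1 The facets of Nägele, Nöbel, and Zenklusen

A vector $a$ *represents* a facet $F$ of a polytope $P$ if $F=\{x\in P:a^\top x=b\}$ for some $b$. It is unique up to nonzero scaling and adding a vector that, as a linear function, is constant on $P$. Since $P_{(G,R)}$ is not full-dimensional, lower bounds must account for this freedom.

Nägele, Nöbel, and Zenklusen [NNZ26, Theorem 1] construct graphs on $n$ vertices with exponentially many facets whose integral representations all have an entry of size $\Omega(n)$ and $\Omega(\sqrt n)$ different entries. Hence the relaxation of [JSY23] is not exact. They deduce that bimodular programs in $m$ variables can need $\Omega(m^{1/4})$ different coefficients. They also show that their facets can be written with $O(n^{2/3})$ different coefficients, so much stronger bounds require other facets.

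### 1.2 Our results

An *$(n,m,r)$-graph* is a simple bipartite graph with at most $n$ vertices, at most $m$ edges, and at most $r$ red edges. Put
$$\rho:=\min\{r,n\},\qquad \Phi:=\binom{m+\rho n}{m},\qquad \Psi:=\Big(1+\frac{\rho n}{m}\Big)^{m}.$$

**Theorem 1.** *There are constants $c>0$ and $n_0$ such that the following holds for all integers $n\ge n_0$, $n\le m\le n^2$, and $r\ge3$. There are an $(n,m,r)$-graph $(G,R)$ and a family $\mathcal F$ of at least $\Phi^c$ facets of $P_{(G,R)}$ such that every $a\in\mathbb Z^E$ representing a facet in $\mathcal F$ satisfies*
$$\max_{e\in E}|a_e|\ge\Psi^c\qquad\text{and}\qquad|\{a_e:e\in E\}|\ge cm .$$

The last bound is clearly optimal up to the value of $c$. So are the other two, throughout the range of parameters, and the hypothesis $r\ge3$ is necessary.

**Theorem 2.** *There is a constant $C$ such that, for every $(n,m,r)$-graph with $n,m,r\ge1$, the polytope $P_{(G,R)}$ has at most $\Phi^C$ facets, and each is represented by some $a\in\mathbb Z^E$ with $\max_e|a_e|\le\Psi^C$. If $r\le2$, one can take $a\in\{0,\pm1\}^E$.*

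The table lists some instances of the resulting worst-case bounds.

| edges | red edges | number of facets | size of coefficients |
|---|---|---|---|
| $\Theta(n^2)$ | $3$ | $n^{\Theta(n)}$ | $2^{\Theta(n)}$ |
| $\Theta(n)$ | $3\le r\le n$ | $r^{\Theta(n)}$ | $r^{\Theta(n)}$ |
| $m$ | unrestricted | $(2n^2/m)^{\Theta(m)}$ | $(2n^2/m)^{\Theta(m)}$ |

Relative to the number of variables, sparse graphs are thus more complex than dense ones. They reach the benchmark of general $0/1$-polytopes.

**Corollary 3.** *For all large $n$, there is a bipartite graph $G$ of maximum degree three on at most $n$ vertices, with red edges $R$, such that $P_{(G,R)}$ has $n^{\Omega(n)}$ facets whose integral representations all have an entry of size $n^{\Omega(n)}$ and $\Omega(n)$ different entries.*

A simple bipartite graph has at most $n^2/4$ edges. The next result therefore determines the number of different coefficients asymptotically, including the leading constant.

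**Theorem 4.** *For all large $n$, there is a simple bipartite graph $G$ on at most $n$ vertices, with $|R|=O(n^{2/3}\log n)$ red edges, and a facet of $P_{(G,R)}$ whose representations all have at least $n^2/4-O(n^{5/3}\log n)$ different entries.*

For bimodular programs, we obtain the following.

**Corollary 5.** *For all large $m$, each of the following holds for some bimodular integer program with at most $m$ variables and data in $\{0,\pm1,\pm2\}$.*

1. *Its integer hull has $m^{\Omega(m)}$ facets that need integer coefficients of size $m^{\Omega(m)}$.*
2. *Its integer hull has a facet that needs $(1-o(1))m$ different coefficients.*

Theorems 1 and 4 and Corollary 3 also hold, with the same proofs, for the polytope of perfect matchings with exactly one red edge. We make no claim that Theorem 2 extends to general exact matching polytopes, and we have not optimized $c$ or $C$.

### 1.3 Organization of this paper

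Section 2 presents the ingredients of our construction and derives Theorem 1 from them. The proofs of its lemmas are in Appendix A. Section 3 proves Corollaries 3 and 5. Theorem 2 is proved in Appendix B and Theorem 4 in Appendix C.

## 2 An overview of our construction of complex facets

We never write down a facet. Instead, we construct a face such that every vector that is constant on it solves a prescribed linear system. Some facet containing the face then inherits a nonzero solution of that system. The main task is to encode a system with a very large determinant using few vertices, edges, and red edges.

Logarithms are binary, and $[k]=\{1,\dots,k\}$. With $\mu=\min\{m,\rho n\}$, standard estimates give
$$\log\Phi=\Theta\Big(\mu\log\frac{m+\rho n}{\mu}\Big),\qquad \log\Psi=\Theta\Big(\mu\log\frac{2\rho n}{\mu}\Big).\tag{1}$$
In particular, changing $n$, $m$, or $\rho$ by a constant factor changes these logarithms by at most a constant factor.

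### 2.1 Transferring linear systems to facets of $P_{(G,R)}$

**Definition 6 (Network).** A *network* consists of a digraph $(U,A)$ without loops or parallel arcs, a set $I$ of *labels*, and a set $S\subseteq U\times I$ of *ports*. Its *size* is $|U|+|A|+|S|$. A *placement* is a map $\pi:U\to\mathbb R^I$. Given a placement, we use the following terms.

- An arc $uv$ is *tight for $i$* if $i$ maximizes $\pi_j(v)-\pi_j(u)$ over $j\in I$.
- An *$i$-route* is a directed path, possibly without arcs, whose arcs are tight for $i$ and whose ends have ports with label $i$.
- A *solution* is a pair $(w,p)\in\mathbb R^A\times\mathbb R^S$ with $w(Q)=p_i(v)-p_i(u)$ for every label $i$ and every $i$-route $Q$ from $u$ to $v$.

A *rooted* network has a distinguished node $o$, the *origin*, with ports for all labels. In a rooted network, placements must satisfy $\pi(o)=0$, and solutions must have $p_i(o)$ independent of $i$.

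Two ports $(v,i)$ and $(v,j)$ with $i\ne j$ define the *reading*
$$\langle v;i,j\rangle:=p_i(v)-p_j(v),$$
which is a linear function on solutions. Each placement has its own solution, given by $p=\pi|_S$ and $w(uv)=\max_j(\pi_j(v)-\pi_j(u))$. The *value* of a reading under $\pi$ is its value at this solution.

A rooted network defines a bipartite graph as follows. For each label $i$, add nodes $s_i,t_i$ and the arc $t_is_i$. For each port $(v,i)$, add the arcs $s_iv$ and $vt_i$. Now split nodes in the standard way, as is also done in [NNZ26]: the graph $G$ has vertices $v^+,v^-$ and an edge $v^+v^-$ for each node $v$, and an edge $u^+v^-$ for each arc $uv$. The red edges are the edges $t_i^+s_i^-$. Thus $G$ is simple, has $2|U|+4|I|$ vertices and $|I|$ red edges, and its number of edges is linear in the size of the network.

**Lemma 7.** *Consider a rooted network with a reading $\xi=\langle u;1,2\rangle$ and an arc $ou$. There is a linear map $a\mapsto(w^a,p^a)$ on $\mathbb R^E$ with the following properties.*

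1. *Each reading of $(w^a,p^a)$ is a signed sum of at most four entries of $a$.*
2. *For every placement $\pi$ under which $\xi$ has value $1$, there is a facet $F_\pi$ of $P_{(G,R)}$ such that, whenever $a$ represents $F_\pi$, the pair $(w^a,p^a)$ is a solution for $\pi$ with $\xi\ne0$.*

Adding nodes, arcs, or ports and extending the placement preserves all routes. Solutions of the larger network therefore restrict to solutions of the smaller one. The same is true when we add a label whose coordinate copies an existing coordinate. We do this tacitly when combining parts with different label sets.

To *add a variable* means to add a node $v$ with ports $1$ and $2$, whose reading $\langle v;1,2\rangle$ can be given any value. Three labels suffice to impose linear equations. This is analogous to the universality of two-commodity flows [Ita78] and of slim transportation polytopes [DO06].

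**Lemma 8.** *Consider a rooted network with at least three labels, and an equation stating that a signed sum of $k$ readings is zero. One can enlarge the network by size $O(k)$, creating no labels and no directed cycles, so that every placement whose values satisfy the equation extends to a placement all of whose solutions satisfy it.*

The enlargement does not depend on the placement. This lets one graph carry many facets.

### 2.2 Blocks with large determinants

**Definition 9 (Block).** Let $X\in\mathbb Z^{N\times N}$ be nonsingular, and let $\Theta\subseteq\mathbb Z^K$ be finite. An *$(X,\Theta)$-block* is a rooted network with at least three labels and with distinguished readings $\xi$, $x=(x_1,\dots,x_N)$, $x'=(x'_1,\dots,x'_N)$, and $\eta=(\eta_1,\dots,\eta_K)$. The readings $\xi,x_k,x'_k$ have the form $\langle v;1,2\rangle$ for distinct nodes $v\neq o$. For all $\bar x\in\mathbb R^N$ and $\theta\in\Theta$, there must be a placement under which $(\xi,x)$ has value $(1,\bar x)$ and all of whose solutions satisfy
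$$x'=Xx\qquad\text{and}\qquad\eta=\xi\theta .$$

The determinant of $X$ will bound the coefficients from below, and $|\Theta|$ will bound the number of facets.

**Lemma 10.** *The following acyclic blocks exist.*

1. *For every integer $L\ge2$, a block with three labels, $O(L)$ nodes, size $O(L^2)$, $X=(2^L)$, and $|\Theta|=L^L$.*
2. *For every integer $q\ge2^{24}$, a block of size $O(q^6)$ in which $X$ is a $0/1$-matrix of order at most $q^6$, and both $|\det X|$ and $|\Theta|$ are at least $q^{q^6/24}$.*

The second block is the source of superexponential growth, since each of its arcs contributes a factor $q^{\Omega(1)}$. It uses the alternation product of Hesse [Hes03] and of Abboud and Bodwin [AB17]; see also [LVWX21]. We analyze it by the trace method of Chazelle and Lvov [CL01], which has been applied to the discrepancy of shortest paths in [BDG+24].

Next we run many copies of a block in series. To save vertices, we let the copies share nodes and separate them by slopes. This use of convexity is familiar from distance preservers [CE06].

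**Lemma 11.** *Suppose there is an acyclic $(X,\Theta)$-block with $W$ nodes, size $W'$, and $\kappa$ labels. Then, for all integers $d,t\ge1$, there is an $(X^{dt},\Theta^{dt})$-block with $O(tW+dW^2)$ nodes, size $O(dtW')$, and $d\kappa$ labels.*

### 2.3 Asserting large and diverse coefficients

A large determinant alone does not force large coefficients, because it may cancel in Cramer's rule. A small perturbation prevents all cancellation. The proof uses a quantitative form of the sieve of Ekedahl [Eke91] and Poonen [Poo03].

**Lemma 12.** *Let $\beta\ge N$ be an integer exceeding a suitable absolute constant. Let $X\in\mathbb Z^{N\times N}$ be nonsingular, with entries of absolute value at most $2^\beta$. Then there is $B\in\mathbb Z^{N\times(N+1)}$, with entries of absolute value at most $\beta^3$, such that the kernel of $[X\ \,0]+B$ is spanned by a vector $z\in\mathbb Z^{N+1}$ with $\gcd(z)=1$ and $|z_{N+1}|\ge|\det X|$.*

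Diversity comes from a random placement, which remains diverse after adding any combination of the degree equations.

**Lemma 13.** *Let $H$ be a digraph without loops or parallel arcs, in which each arc $e$ has a label $\gamma(e)$. Suppose that, for each node and each label, at most $\Delta$ arcs with that label meet the node, and that they all enter it or all leave it. Let $h>0$ be the number of nodes with an outgoing arc plus the number of nodes with an incoming arc. Let $T\ge h^{20}$ be an integer, and let $\pi^0$ be a placement of $H$.*

*Then there is a placement $\pi=\pi^0+\varepsilon$, with all $\varepsilon_i(v)\in\{0,\dots,T-1\}$, such that for all real vectors $\lambda,\lambda'$ the numbers*
$$\pi_{\gamma(uv)}(v)-\pi_{\gamma(uv)}(u)+\lambda'_v-\lambda_u\qquad(uv\in A(H))\tag{2}$$
*take at least $|A(H)|-\frac54h\Delta$ different values.*

**Observation 14.** *In the setting of Lemma 7, suppose that the network contains $H$, placed as in Lemma 13, with ports at all nodes of $H$ for all labels used by $\gamma$. Suppose that every arc $e$ of $H$ is tight for $\gamma(e)$. Suppose also that, in every solution and at every node $v$ of $H$, the number $p_i(v)-\xi\pi_i(v)$ is the same for all these labels $i$. Then every vector representing $F_\pi$ has at least $|A(H)|-\frac54h\Delta$ different entries.*

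*Proof.* The map constructed for Lemma 7 has $w^a(uv)=a(u^+v^-)-a(v^+v^-)$. For an arc $uv$ of $H$ with label $i$, this gives $a(u^+v^-)=p^a_i(v)-p^a_i(u)+a(v^+v^-)$. After division by $\xi\ne0$, these numbers have the form (2). ∎

### 2.4 Combining the ingredients

*Proof of Theorem 1.* It suffices to obtain the three bounds from a network with at most $\rho$ labels, $O(n)$ nodes, and size $O(m)$. Indeed, its graph has at most $C_0n$ vertices and $C_0m$ edges for a constant $C_0$. We can then apply the construction to $n'=\lfloor n/C_0\rfloor$ and $m'=\min\{\lfloor m/C_0\rfloor,n'^2\}$, which by (1) only affects $c$.

**Step 1: choosing a block.** Let $\omega=\rho n/m\le n$, and let $C_1$ be a large constant.

If $\omega\le C_1$, apply Lemma 11 to the first block of Lemma 10, with
$$L=2\lceil\omega^{-1/2}\rceil,\qquad d=\lfloor\rho/3\rfloor,\qquad t=\lceil n/L\rceil .$$
Here $L^2=O(1/\omega)=O(n/\rho)$. The result has at most $\rho$ labels, $O(tL+dL^2)=O(n)$ nodes, and size $O(\rho nL)=O(m)$. Moreover, $dtL=\Theta(\rho n)$, while $\log\Psi=O(\rho n)$ and $\log\Phi=O(\rho n\log L)$.

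If $\omega>C_1$, apply Lemma 11 to the second block, with
$$q=\lfloor\omega^{1/18}\rfloor,\qquad d=\lfloor m/n\rfloor\le\rho/\omega,\qquad t=\lceil n/q^6\rceil .$$
The number of labels is $O(dq^6)=O(\rho\,\omega^{-2/3})$, which is at most $\rho$ if $C_1$ is large. There are $O(tq^6+dq^{12})=O(n)$ nodes. Since $dtq^6=\Theta(m)$, the size is $O(m)$. Both $\log\Psi$ and $\log\Phi$ are $O(m\log q)$.

In either case, we obtain an $(X,\Theta)$-block within our budget such that
$$\log|\det X|=\Omega(\log\Psi),\qquad\log|\Theta|=\Omega(\log\Phi).$$
The order of $X$ is $N\le n^{1/3}$, and its entries are at most $2^{n^3}$.

**Step 2: feeding the output back.** Take $B$ and $z$ from Lemma 12 with $\beta=n^3$. By Lemma 8, impose
$$x'+B\binom{x}{\xi}=0 .$$
Using repeated doubling and the binary expansions of the entries of $B$, this adds size $O(N^2\log n)=O(n)$. We give $x$ the value $\bar x=(z_1,\dots,z_N)/z_{N+1}$, for which these equations hold. In every solution, $(x,\xi)$ is then a multiple of $z$.

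**Step 3: adding diversity.** Let $\Delta=\lfloor m/n\rfloor$ and $g=10\lceil(n/\Delta)^{1/3}\rceil$. Let $H$ have the $b=2g^3\Delta=\Theta(n)$ nodes $[g]^3\times[\Delta]\times\{0,1\}$. For $i\in[3]$, it has an arc with label $i$ from $(y,k,0)$ to $(y+e_i,k',1)$ whenever both nodes exist. Thus $H$ has $3(g-1)g^2\Delta^2=O(m)$ arcs.

Apply Lemma 13 with $T=b^{20}$ and $\pi^0(y,\cdot,\cdot)=2Ty$. Along an arc with label $i$, coordinate $i$ of $\pi$ increases by more than $T$, and the other two by less than $T$. So the arc is tight for $i$. Since $h\le b$ and $g\ge10$,
$$|A(H)|-\tfrac54h\Delta\ge(2.7-2.5)\,g^3\Delta^2\ge m .$$

Add $H$ to the network, with ports $1,2,3$ at all of its nodes. The values of its readings are integers of absolute value below $b^{21}$. Using $O(b)$ additions, create variables equal to $jb^k\xi$ for $0\le j\le b$ and $0\le k\le20$. Then use the base-$b$ expansion of each value to force each reading of $H$ to equal $\xi$ times its value. All of this adds $O(n)$ nodes and size $O(m)$.

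**Step 4: extracting the facets.** Add the arc $ou$ required by Lemma 7. The network is now fixed, and each $\theta\in\Theta$ gives a placement and hence a facet. Every vector representing this facet has $\xi\ne0$ and $\eta/\xi=\theta$. So these $|\Theta|$ facets are distinct.

If the representing vector $a$ is integral, then so is $(x,\xi)$. This vector is a nonzero multiple of $z$, and $\gcd(z)=1$. Hence
$$4\max_e|a_e|\ge|\xi|\ge|z_{N+1}|\ge|\det X| .$$
By Observation 14, $a$ has at least $m$ different entries. ∎

## 3 Subcubic graphs and bimodular polytopes with complex facets

We first note that sufficiently large coefficients are automatically diverse.

**Lemma 15.** *Let $G$ have at most $n$ vertices. If a facet $F$ of $P_{(G,R)}$ is represented by a vector $a$ with $k$ different entries, then it is represented by an integral vector with entries of absolute value at most $n^k$.*

*Proof.* Consider the vectors that have equal entries within each level set of $a$ and that are constant on $F$. They form the kernel of an integral matrix with $k$ columns. Its rows come from differences of two perfect matchings, so they have $\ell_1$-norm at most $n$. By Cramer's rule and Hadamard's inequality, the kernel is spanned by integral vectors with entries bounded by $n^k$. It contains $a$, so one of these vectors is not constant on $P_{(G,R)}$. That vector represents $F$. ∎

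*Proof of Corollary 3.* Apply Theorem 1 with all three parameters equal to $\lfloor n/4\rfloor$, so that $\Phi,\Psi\ge n^{\Omega(n)}$. Replace each vertex, with incident edges $e_1,\dots,e_k$, by a blue path $v_1z_1v_2\cdots z_{k-1}v_k$, and attach $e_j$ to $v_j$. The new graph is bipartite, has maximum degree three, and has at most $n$ vertices.

Its perfect matchings correspond bijectively to the old ones through
$$x_{z_jv_{j+1}}=x_{e_1}+\dots+x_{e_j}=1-x_{v_jz_j}.$$
So the two polytopes are affinely isomorphic. Substituting these expressions turns an integral representation $a$ of a new facet into one of the corresponding old facet, with entries bounded by $\|a\|_1=O(n)\|a\|_\infty$. This proves the bound on the size of the entries. Lemma 15 gives the bound on their number. ∎

*Proof of Corollary 5.* As in [NNZ26], consider the integral solutions of
$$x\ge0,\qquad x(\delta(v))=1\quad(v\in V),\qquad x(R)-2y=1 .$$
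Expanding a maximal minor along the column of $y$ gives zero or $\pm2$ times a minor of a totally unimodular matrix. So the system is bimodular.

Its integer hull is affinely isomorphic to $P_{(G,R)}$. If $(a,a_0)$ represents one of its facets, then $2a+a_0\chi^R$ represents the corresponding facet of $P_{(G,R)}$. This step multiplies the largest absolute entry by at most three and adds at most $|R|$ different entries. The claims now follow from Corollary 3 with $n=\lfloor m/2\rfloor$ and from Theorem 4 with $n=\lfloor2\sqrt{m-1}\rfloor$. ∎

## A Missing proofs from Section 2

### A.1 Facets and equations from networks

*Proof of Lemma 7.* Write $P=P_{(G,R)}$. Perfect matchings of $G$ correspond to collections of node-disjoint directed cycles in the digraph extended by the nodes $s_i,t_i$. A node $v$ on no cycle is matched by $v^+v^-$.

For $a\in\mathbb R^E$ and an arc $vv'$ of this digraph, put $\hat a(vv')=a(v^+v'^-)-a(v'^+v'^-)$. The $a$-weight of a matching is a constant plus the $\hat a$-weight of its cycles. Define
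$$w^a=\hat a|_A,\qquad p_i^a(v)=\hat a(s_iv)-\hat a(s_io).$$
Then $p^a_i(o)=0$, and
$$\langle v;i,j\rangle=a(s_i^+v^-)-a(s_i^+o^-)-a(s_j^+v^-)+a(s_j^+o^-).$$
This proves the first claim.

Let $Q$ be a path in the network from $v$ to $v'$, where both ends have ports with label $i$. Closing it through $t_i$ and $s_i$ gives a matching $M(i,Q)$ with exactly one red edge. Comparing it with the matching of the one-node path $v'$, we get
$$a(M(i,Q))-a(M(i,v'))=w^a(Q)+p^a_i(v)-p^a_i(v').\tag{3}$$
If $a$ is constant on $P$, then (3) with $Q=ou$ gives $p_1^a(u)=w^a(ou)=p_2^a(u)$. So $\xi$ vanishes on all such vectors.

Given $\pi$, define $a^\pi$ as follows. The edge of an arc $vv'\in A$ has weight $\max_j(\pi_j(v')-\pi_j(v))$. The edges of $s_iv$ and $vt_i$ have weights $\pi_i(v)$ and $-\pi_i(v)$. All other edges have weight zero. By telescoping, every directed cycle that uses at most one arc $t_is_i$ has nonnegative weight, and $M(i,Q)$ has weight zero if $Q$ is an $i$-route. Since $x(R)\ge1$ is valid for $P$, the set
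$$F^0=\{x\in P:x(R)=1,\ (a^\pi)^\top x=0\}$$
is a nonempty face of $P$ that contains the matchings of all routes. By (3), every vector that is constant on $F^0$ yields a solution for $\pi$.

The vectors constant on $F^0$ are spanned by the vectors constant on $P$ together with normals of the facets containing $F^0$. The vector $a^\pi$ is constant on $F^0$ and has $\xi=1$. Hence some facet $F_\pi\supseteq F^0$ has a normal with $\xi\ne0$. Every representation of $F_\pi$ is a nonzero multiple of this normal plus a vector constant on $P$, so it also has $\xi\ne0$. ∎

This proof applies unchanged to the convex hull of any set of perfect matchings that contains all those with one red edge and none without a red edge. This justifies the extension to exact matchings stated in Section 1.2.

The next proofs use the following operation. Let $v\ne v'$ be nodes with ports for all labels in a set $J$. To *link $v$ and $v'$ over $J$*, add a node $z$ with ports for the labels in $J$, and add the arcs $zv$ and $zv'$.

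Suppose that $\pi(v)-\pi(v')$ is constant on $J$. Put $\pi_i(z)=\pi_i(v)$ for $i\in J$, and make the other coordinates of $\pi(z)$ sufficiently large. Both new arcs are then tight for all of $J$. So every solution satisfies
$$p_i(v)-p_i(v')=w(zv)-w(zv')\qquad(i\in J),$$
and therefore $\langle v;i,j\rangle=\langle v';i,j\rangle$ for all distinct $i,j\in J$. A link adds size $O(|J|)$ and creates no directed cycle.

*Proof of Lemma 8.* Let $\langle v;i,j\rangle$ have value $\alpha$, and let $l$ be a third label. Add a node $z$ with ports $i,j,l$, with $\pi_i(z)=\alpha$ and all other coordinates zero. Link it to $v$ over $\{i,j\}$ and to $o$ over $\{j,l\}$. Then $\langle z;i,l\rangle=\langle v;i,j\rangle$ in every solution.

Since $\langle v;j,i\rangle=-\langle v;i,j\rangle$, the first label can be exchanged in the same way. At most three exchanges copy a reading to any prescribed ordered pair of labels. With one more link, we can equate any two readings that have the same value.

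A new node $z$ with ports $1,2,3$ satisfies $\langle z;1,3\rangle=\langle z;1,2\rangle+\langle z;2,3\rangle$, and the two summands can be given arbitrary values. So sums can be formed at constant cost. We form the given signed sum term by term and equate it to $\langle o;1,2\rangle=0$. ∎

### A.2 Constructing the blocks

*Proof of Lemma 10, part 1.* Start from an origin and variables $\xi,x,x'$. Impose $x'=2^Lx$ by $L$ doublings. Add variables at nodes $u_1,\dots,u_L$, and force them to equal $\xi,2\xi,\dots,L\xi$ by successive additions. Finally, add variables $\eta_1,\dots,\eta_L$ at nodes $v_1,\dots,v_L$, together with all arcs $u_jv_k$.

For $\theta\in\Theta=[L]^L$, put $\pi(v_k)=\pi(u_{\theta_k})$. The arc $u_{\theta_k}v_k$ is then tight for all labels, so $\eta_k=\theta_k\xi$ in every solution. ∎

For the second block, we first show that networks can measure shortest paths.

**Lemma 16.** *Let $D$ be a digraph without loops or parallel arcs. Let $(u_k,v_k)$, $k\in[K]$, be pairs of nodes such that $v_k$ is reachable from $u_k$. One can turn $D$ into a rooted network by adding an isolated origin, $K+1$ labels, and $O(|V(D)|+K)$ ports, and one can choose differences of two readings $\delta_1,\dots,\delta_K$, so that the following holds.*

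*For all arc lengths $\ell\ge0$, there is a placement under which $\delta_k$ has value $\operatorname{dist}_\ell(u_k,v_k)$. For each of its solutions there are arc weights $\bar w$ with $\bar w(Q)=\delta_k$ for all $k$ and all $\ell$-shortest $u_k$–$v_k$ paths $Q$.*

*Proof.* Use the labels $0,1,\dots,K$. Every node gets a port $0$, and $u_k$ and $v_k$ get a port $k$. Let $\delta_k=\langle v_k;k,0\rangle-\langle u_k;k,0\rangle$. On $D$, put
$$\pi_0(v)=0,\qquad\pi_k(v)=\min\{\operatorname{dist}_\ell(u_k,v),\operatorname{dist}_\ell(u_k,v_k)\}.$$
Along an arc $e$, no coordinate increases by more than $\ell(e)$. Coordinate $k$ increases by exactly $\ell(e)$ if $e$ is on a shortest $u_k$–$v_k$ path. Such paths are therefore $k$-routes, and the claim holds with $\bar w(uv)=w(uv)-p_0(v)+p_0(u)$. ∎

We apply this to the following form of the alternation product. Take layers $0,\dots,2q$, each a copy of $[2q^2]^2$. For $y\in[q^2]^2$ and $(i,j)\in[q]^2$, the *line* with start $y$ and direction $(i,j)$ begins at $y$ in layer $0$. It then moves from layer to layer by the steps $(i,0),(0,j),(i,0),(0,j),\dots$

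Let $D_q$ be the union of these $q^6$ lines. It has at most $4q^6$ horizontal arcs, which enter odd layers, and at most $4q^6$ vertical arcs, which leave them. Write $|e|\in[q]$ for the step size of an arc $e$.

**Lemma 17.** *Each line is the unique shortest path between its ends for the lengths $|e|^2$. If $q\ge2^{24}$, the line–arc incidence matrix $Y$ has a square submatrix $X$ with $|\det X|\ge q^{q^6/24}$.*

*Proof.* A path between the ends of a line with direction $(i,j)$ has $q$ horizontal steps with sum $qi$ and $q$ vertical steps with sum $qj$. The first claim follows from strict convexity.

A line is determined by its direction and one node. An arc determines one component of the direction, so it lies on at most $q$ lines. Two arcs of a line determine both components. This is clear if one is horizontal and one is vertical; otherwise, the missing component is given by the displacement between them. So two lines share at most one arc.

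Consequently, $YY^\top$ has diagonal entries $2q$, and its other entries are $0$ or $1$, with at most $2q^2$ ones per row. Hence
$$\operatorname{tr}(YY^\top)=2q^7,\qquad\operatorname{tr}\big((YY^\top)^2\big)\le6q^8 .$$
Let $N$ be the number of eigenvalues that are at least $q$. They sum to at least $q^7$, so the Cauchy–Schwarz inequality gives $N\ge q^6/6$.

By the Cauchy–Binet formula, the squares of the $N\times N$ minors of $Y$ sum to the $N$th elementary symmetric function of the eigenvalues, which is at least $q^N$. The number of these minors is at most
$$\binom{q^6}{N}\binom{8q^6}{N}\le(288e^2)^N\le2^{12N}\le q^{N/2}.$$
So one of them has absolute value at least $q^{N/4}\ge q^{q^6/24}$. ∎

*Proof of Lemma 10, part 2.* Obtain $D_q^*$ from $D_q$ by giving every node in an odd layer a twin with the same neighbors. Each arc $e$ of $D_q$ then has a twin arc $e'$. Let $D$ be the disjoint union of $D_q^*$ and two copies $D^1,D^2$ of $D_q$.

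Apply Lemma 16 to $D$, listing the ends of every arc and the ends of every line in each of the three parts. The network is acyclic and has size $O(q^6)$. Write $\delta(e)$ and $\delta(Q)$ for the resulting differences of readings, with superscripts indicating $D^1$ and $D^2$. Every arc is the only path between its ends, so $\bar w(e)=\delta(e)$. Therefore, in every solution, $\delta(Q)$ is the sum of the $\delta(e)$ along any shortest path between the ends of $Q$.

Add a variable $\xi$. Given $\bar x$, we use the base lengths $\Lambda|e|^2$, where $\Lambda>2\|\bar x\|_1+2q^2$, and perturb them as described below. By Lemma 17 and the choice of $\Lambda$, all lengths stay positive, and every shortest path between the ends of a line follows that line, up to the choice of twins.

*The matrix.* Take $X$ from Lemma 17. For each arc $e$ indexing a column of $X$, add a variable $x_e$ and impose $x_e=\delta(e^1)-\delta(e^2)$. For all other arcs, impose $\delta(e^1)=\delta(e^2)$. For each line $Q$ indexing a row of $X$, add a variable $x'_Q$ and impose $x'_Q=\delta(Q^1)-\delta(Q^2)$.

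For each column arc $e$, increase the length of $e^1$ by $\bar x_e$. The values $x=\bar x$ and $x'=X\bar x$ then satisfy the imposed equations. Summing along lines shows that $x'=Xx$ in every solution.

*The choices.* For a vertical arc $f$ of $D_q$, let $\Theta_f\subseteq[q]$ be the set of horizontal step sizes of the lines through $f$. Let $\Theta=\prod_f\Theta_f$. Create variables equal to $\xi,2\xi,\dots,q\xi$, and a variable $\eta_f$ for each $f$. In $D_q^*$, impose
$$\delta(e)-\delta(e')=|e|\,\xi\quad(e\text{ horizontal}),\qquad\delta(f')-\delta(f)=\eta_f\quad(f\text{ vertical}).$$

Given $\theta\in\Theta$, lengthen each horizontal arc $e$ by $|e|$ and shorten each vertical arc $f$ by $\theta_f$, leaving the twin arcs unchanged. The values $\xi=1$ and $\eta=\theta$ then satisfy these equations.

Fix $f$, and take a line through $f$ whose preceding arc $e$ has $|e|=\theta_f$. The paths $ef$ and $e'f'$ have equal length. So there are two shortest paths between the ends of the line that differ only in this place. Every solution therefore has $\delta(e)+\delta(f)=\delta(e')+\delta(f')$, that is, $\eta_f=\theta_f\xi$.

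Finally, $|\Theta_f|\in[q]$ is the number of lines through $f$, and these numbers sum to $q^7$. Concavity of the logarithm gives
$$\log|\Theta|\ge\sum_f\frac{|\Theta_f|-1}{q-1}\log q\ge\frac{q^7-4q^6}{q-1}\log q\ge\frac{q^6}{2}\log q .$$
We imposed $O(q^6)$ equations with a bounded number of terms each, so the size remains $O(q^6)$. ∎

### A.3 Running blocks in series on shared nodes

*Proof of Lemma 11.* Take $dt$ copies of the block. Given $\bar x$ and an element of $\Theta^{dt}$, place the $k$th copy according to the input $X^{k-1}\bar x$ and the $k$th component of that element. The network built below does not depend on these choices.

Divide the copies into $d$ *strips* of $t$ consecutive copies. All copies in strip $\sigma\in[d]$ use the same label set $I_\sigma$, and these sets are disjoint. Within a strip, link the origins of consecutive copies over $I_\sigma$. Also link their readings $\xi$, and link each output of one copy to the corresponding input of the next. This takes $N+2\le W$ links per consecutive pair. Let $\pi^\sigma$ be the resulting placement of strip $\sigma$.

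Give the nodes of a strip distinct positions $(l,y)\in[2W]\times[t]$. The link nodes between copies $y$ and $y+1$ get positions $(l,y)$ with $l\le W$. The nodes of copy $y$ get positions $(l,y)$ with $l>W$, in topological order. Each arc then has a displacement $(h,\epsilon)$ with $h\ge1$ and $\epsilon\in\{0,1\}$.

Now move the node $(l,y)$ of strip $\sigma$ to $(l,y+3\sigma l)$, and identify nodes at equal positions. At most $2W(t+6dW)$ nodes remain. No two nodes of the same strip are identified. The arcs of strip $\sigma$ have slopes in $[3\sigma,3\sigma+1]$, so no parallel arcs arise.

For $i\in I_\tau$, define
$$\pi_i(l,y)=\Lambda\,(2\tau y-3\tau^2l)+\pi^\tau_i(l,y-3\tau l),$$
where the last term is zero if strip $\tau$ has no such node. Consider an arc of strip $\sigma$, which now has displacement $(h,3\sigma h+\epsilon)$. The increase of $2\sigma y-3\sigma^2l$ along it exceeds that of $2\tau y-3\tau^2l$ by
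$$3h(\sigma-\tau)^2+2\epsilon(\sigma-\tau)\ge1\qquad(\tau\ne\sigma).$$
For large $\Lambda$, the arc is therefore tight for exactly the same labels as in its own strip. So all routes of all strips survive. The values of their readings are also unchanged, because the first term of $\pi_i$ is the same for all $i\in I_\tau$.

Add a new origin with ports for all labels. For each $\sigma$, link it over $I_\sigma$ to the first origin of strip $\sigma$. In every solution, $p$ is now constant on $I_\sigma$ at each origin of strip $\sigma$. Hence every solution restricts to a solution of each rooted copy.

Finally, use Lemma 8 to pass $\xi$ and the outputs from each strip to the next, and to copy $\xi$, the first inputs, and the last outputs to new variables. This adds size $O(dW)$. Let $\eta$ be the concatenation of the lists $\eta$ of all copies. The result is the required block. ∎

### A.4 Preventing cancellation

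*Proof of Lemma 12.* We perturb the rows of $[X\ \,0]$ one at a time. After step $k$, we require that

- (a) the perturbed rows $y_1,\dots,y_k$ are linearly independent modulo every prime, and
- (b) the first $N$ columns of the current matrix have determinant at least $|\det X|$ in absolute value.

After step $N$, the signed maximal minors form the required vector $z$.

In step $k$, obtain $y_k$ by adding to row $k$ a uniformly random vector $b\in\{-\beta^3,\dots,\beta^3\}^{N+1}$. Put $T=2\beta^3+1$. The determinant in (b) is an affine function of $b$. So (b) holds for at least one of $b$ and $-b$, and hence with probability at least $1/2$. It remains to show that (a) fails with probability less than $1/2$.

For a prime $p$, let $V_p$ be the span of $y_1,\dots,y_{k-1}$ modulo $p$, and call $p$ *bad* if $y_k\in V_p$. The space $V_p$ has codimension at least two. After we fix $k-1$ suitable coordinates, membership in $V_p$ thus prescribes the residues of at least two others. Therefore
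$$\Pr[p\text{ is bad}]\le(1/p+1/T)^2 .\tag{4}$$
Since $\sum_pp^{-2}<0.46$, the primes $p\le T$ contribute at most $0.46+O(T^{-1}\log T)$.

For the primes $p>T$, choose a unit vector $e_j$ such that $y_1,\dots,y_{k-1},e_j$ have a nonzero $k\times k$ minor $D_1$. This minor and the minor $D_2$ below have absolute value $2^{O(\beta^2)}$, so they have $O(\beta^2)$ prime divisors. By (4), the primes $p>T$ dividing $D_1$ contribute $O(\beta^2/T^2)$.

Because $k\le N$, the rows $y_1,\dots,y_{k-1},e_j,y_k$ are dependent over $\mathbb Q$ with probability at most $1/T$. Their maximal minors do not depend on $b_j$. Condition on all other coordinates of $b$, and assume that some maximal minor $D_2$ is nonzero. Every bad prime divides $D_2$. If $p>T$ does not divide $D_1$, then $e_j\notin V_p$, so at most one value of $b_j$ makes $p$ bad. These primes therefore contribute $O(\beta^2/T)$.

In total, (a) fails with probability at most $0.46+O(1/\beta)<1/2$. ∎

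### A.5 Diversity in every representation

*Proof of Lemma 13.* We work in the space with one coordinate for each pair of a node and a label. For an arc $e=uv$ with label $i$, let $b_e=\chi^{(v,i)}-\chi^{(u,i)}$. These vectors are pairwise distinct.

Given $\lambda$ and $\lambda'$, define $\zeta_i(v)=\lambda_v$ if an arc with label $i$ leaves $v$, and $\zeta_i(v)=\lambda'_v$ if one enters $v$. Put $\zeta_i(v)=0$ otherwise. The vectors $\zeta$ form a space $Z$ of dimension at most $h$, and the numbers (2) are the products $b_e^\top(\pi+\zeta)$.

Choose the $\varepsilon_i(v)$ independently and uniformly, and let $s=\lfloor h/4\rfloor+1$. Consider a space $Y$ spanned by $h+s$ linearly independent differences $b_e-b_{e'}$. Then $Y^\perp+Z$ has codimension at least $s$, so it contains $\pi$ with probability at most $T^{-s}$. As $H$ has at most $h^2$ arcs, there are at most $h^{4(h+s)}<h^{20s}\le T^s$ such spaces. We can therefore fix $\pi$ outside all the spaces $Y^\perp+Z$.

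Now let $\zeta\in Z$ be arbitrary. Let $Y$ be the span of the differences $b_e-b_{e'}$ over all pairs of arcs that get the same number in (2). Then $\pi\in Y^\perp+Z$, so $\dim Y\le h+s-1\le\frac54h$.

Choose $\dim Y$ coordinates such that no nonzero vector of $Y$ vanishes on all of them. At most $\frac54h\Delta$ arcs $e$ have $b_e$ nonzero on one of these coordinates. The remaining arcs get pairwise different numbers: otherwise, some $b_e-b_{e'}$ would be a nonzero vector of $Y$ vanishing on all chosen coordinates. ∎

## B Matching upper bounds

In this section we prove Theorem 2. We may assume that $P=P_{(G,R)}$ has positive dimension. Let $V_1,V_2$ be the sides of $G$. The first step below is the reduction to a cone at one vertex that is familiar from bimodular programming [VC09, AWZ17]. The second uses the standard double cover for shortest odd cycles [GP81].

### B.1 Reduction to shortest paths

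For a perfect matching $M$ with an even number of red edges, orient $M$ towards $V_1$ and all other edges towards $V_2$. The directed cycles are the $M$-alternating cycles. Call such a cycle *odd* if it has an odd number of red edges, and let
$$K_M=\{c\in\mathbb R^E_{\ge0}: c|_M=0,\ c(C)\ge1\text{ for every odd directed cycle }C\}.$$
If $M'$ is an odd-red perfect matching, then $M\triangle M'$ contains an odd cycle. So $c^\top x\ge1$ is valid for $P$ whenever $c\in K_M$.

**Claim 18.** *Every facet $F$ of $P$ is defined by some $x_e\ge0$, or by $a^\top x\ge1$ for a vertex $a$ of some $K_M$.*

*Proof.* Let the valid inequality $a^\top x\ge b$ define $F$. Let $M$ minimize $a$ over all perfect matchings, of either parity. By linear programming duality, we can add degree equations so that $a\ge0$ and $a|_M=0$. Then $b\ge0$.

If $b=0$, the inequality is a nonnegative combination of inequalities $x_e\ge0$. Otherwise, scale it so that $b=1$. Then $M$ has an even number of red edges. For each odd cycle $C$, the matching $M\triangle C$ is odd-red and has weight $a(C)$, so $a\in K_M$. Thus $a$ is a convex combination of vertices of $K_M$ plus a nonnegative vector.

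In both cases, the inequality is a positive combination of valid inequalities of the stated kinds. All of them are tight on $F$, and one is not tight on all of $P$. That one defines $F$. ∎

Fix a vertex $a$ of $K_M$. Every edge with $a_e>0$ lies on an odd cycle of weight $1$, so $0\le a\le1$.

Consider the digraph on $V\times\mathbb Z_2$ in which each oriented edge has two lifts, and the lifts change the second coordinate exactly if the edge is red. Use $a$ as lengths. Let $Z$ be the set of tails of red edges, so $|Z|\le\rho$. For $s\in Z$, fix a shortest-path arborescence $T_s$ from $(s,0)$ to all reachable nodes. For a node $\nu$ of $T_s$, let $g_{s,\nu}\in\mathbb Z^E$ count how often the tree path to $\nu$ uses each edge of $G$.

Let $\mathcal S$ be the system of all equations of the following forms, in the unknown $c$, that are satisfied by $c=a$:
$$c_e=0,\qquad c_e=c^\top(g_{s,\nu'}-g_{s,\nu})\ \ (\nu\nu'\text{ a lift of }e),\qquad c^\top g_{s,(s,1)}=1 .\tag{5}$$

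Every path from $(s,0)$ to $(s,1)$ projects to a closed walk containing an odd cycle, so it has length at least $1$. An odd cycle $C$ with $a(C)=1$ contains some $s\in Z$, and therefore lifts to a shortest such path. Summing the equations along this path shows that $\mathcal S$ implies $c(C)=1$. Since $a$ is a vertex, it is the unique solution of $\mathcal S$. It also follows that every $c_e$ is the left-hand side of an equation of $\mathcal S$.

Let $E'$ be the set of edges with a lift in some $T_s$, and let $k=|E'|\le\min\{m,2\rho n\}$. For each edge $e$, select one equation $c_e=c^\top h_e$ from $\mathcal S$. For $e\in E'$, select the equation of a tree arc, so that $h_e=\chi^e$. Now replace each left-hand side $c_e$ in $\mathcal S$ by $c^\top h_e$.

The resulting *reduced system* involves only $c|_{E'}$. Its solutions extend to solutions of $\mathcal S$ through $c_e=c^\top h_e$, so $a|_{E'}$ is its unique solution. Choose $k$ independent rows of it. Each is a signed sum of at most four vectors $g_{s,\nu}$, and each follows from at most two equations of $\mathcal S$.

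### B.2 The size of the coefficients

Let $D$ be the absolute determinant of the chosen rows. By Cramer's rule, $Da|_{E'}$ is integral. Since $a_e=a^\top h_e$, the whole vector $Da$ is integral, and its entries are at most $D$. By multilinearity, $D$ is at most $4^k$ times the largest absolute determinant of $k$ vectors $g_{s,\nu}$, viewed in $\mathbb R^{E'}$.

Suppose that $k_s$ of these vectors come from $T_s$. The incidence matrix of root paths and arcs of an arborescence is a network matrix, so it is totally unimodular. It has fewer than $2n$ columns. By the Cauchy–Binet formula, any $k_s$ of its rows span a parallelepiped of volume at most $\binom{2n}{k_s}^{1/2}$. The projection from lifts to edges has operator norm at most $\sqrt2$. A determinant is at most the product of the volumes spanned by its groups of rows, so
$$D\le4^k\,2^{k/2}\binom{2\rho n}{k}^{1/2}\le\Big(\frac{64e\rho n}{k}\Big)^{k/2},$$
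where we used $\prod_s\binom{2n}{k_s}\le\binom{2\rho n}{k}$. The last expression increases with $k$ for $k\le2\rho n$. Evaluating it at $\min\{m,2\rho n\}$ and using (1) gives $D\le\Psi^{O(1)}$.

### B.3 The number of facets

We encode the vertex $a$ by $M$, $E'$, and one short integral vector. Let $\widehat K_M$ be the polyhedron in the variables $c_e$ and $d_s(\nu)$, for $s\in Z$ and $\nu$ reachable from $(s,0)$, given by $d_s(s,0)=0$ and
$$c_e\ge0,\qquad c_e+d_s(\nu)-d_s(\nu')\ge0\ \ (\nu\nu'\text{ a lift of }e),\qquad d_s(s,1)\ge1 .\tag{6}$$
Constraints involving unreachable nodes are omitted. This polyhedron depends only on $M$, and it contains the point formed by $a$ and its distances.

The $k$ chosen rows follow from at most $2k$ equations (5), which mention at most $4k$ pairs $(s,\nu)$. Take the corresponding inequalities (6). For each $s$, also take the inequality of each arc in the subarborescence of $T_s$ formed by the paths to the mentioned nodes. All these inequalities are tight at our point. Conversely, if they are all tight at $(c,d)\in\widehat K_M$, then $d_s(\nu)=c^\top g_{s,\nu}$ for the mentioned pairs, and hence $c|_{E'}=a|_{E'}$.

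Let $f$ be the sum of their left-hand sides. Every minimizer of $f$ over $\widehat K_M$ makes all of them tight. So $M$, $E'$, and $f$ determine $a|_{E'}$. This determines all distances $d_s(\nu)$, because the arborescences use only $E'$. It then determines every $a_e$, as the maximum of $0$ and the differences $d_s(\nu')-d_s(\nu)$ over all $s$ and all lifts $\nu\nu'$ of $e$.

The $c$-part of $f$ has at most $m$ coordinates and $\ell_1$-norm at most $2\rho n+2k\le6\rho n$. The $d$-part has at most $2\rho n$ coordinates. A subarborescence contributes outdegree minus indegree at each node, which has $\ell_1$-norm at most twice its number of leaves. So the $d$-part has $\ell_1$-norm at most $8k+4k\le12m$.

There are at most $\binom{2j+l}{l}$ vectors in $\mathbb Z^j$ of $\ell_1$-norm at most $l$. Hence the number of triples $(M,E',f)$ is at most
$$\binom{m+n}{m}\binom{m+2\rho n}{m}\binom{2m+6\rho n}{2m}\binom{4\rho n+12m}{12m}\le\Phi^{O(1)}.$$
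Together with Claim 18, this bounds the number of facets.

### B.4 At most two red edges

With one red edge, $P$ is a face of the perfect matching polytope, and its facets are defined by inequalities $x_e\ge0$. So let $R=\{e_1,e_2\}$, and let $b^j\in\{0,1\}^V$ indicate the vertices not covered by $e_j$.

Let $x\ge0$ satisfy the degree equations and $x_{e_1}+x_{e_2}=1$. On the blue edges, its degree vector is $x_{e_1}b^1+x_{e_2}b^2$. Bipartite perfect matching polytopes are described by nonnegativity and the degree equations. Hence $x\in P$ if and only if some vector $y$ on the blue edges, with $0\le y\le x$, has degree vector $x_{e_1}b^1$.

For $S\subseteq V_1$ and $T\subseteq V_2$, let $B_{S,T}$ be the set of blue edges between $S$ and $V_2\setminus T$, and put $\beta_j=b^j(S)-b^j(T)$. By the max-flow min-cut theorem, $y$ exists if and only if
$$x(B_{S,T})\ge\beta_1x_{e_1}\qquad\text{for all }S,T .$$
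The assumptions on $x$ already imply $x(B_{S,T})\ge\max\{0,\beta_1x_{e_1}+\beta_2x_{e_2}\}$. So the inequality is needed only if $\beta_1>0>\beta_2$. Since $|\beta_1-\beta_2|\le2$, this forces $\beta_1=1$. Thus $P$ has a description with coefficients in $\{0,\pm1\}$, which completes the proof of Theorem 2. ∎

## C A facet with almost all coefficients different

*Proof of Theorem 4.* Let $g=\lceil n^{1/3}\rceil$, and let $T=2^k$ with $k=\lceil20\log n\rceil$. Take disjoint sets $U_1,\dots,U_g$ of $\Delta$ nodes each, where $\Delta\le n/(2g)$ is fixed below. For $\alpha\ne\beta$, let $H$ contain all arcs from $U_\alpha$ to $U_\beta$, with label $(\alpha,\beta)$. We call these the *main* labels.

Let $\pi^0_{(\alpha,\beta)}$ equal $2T$ on $U_\beta$, $-2T$ on $U_\alpha$, and $0$ elsewhere. Apply Lemma 13, with $h=2g\Delta\le n$, to obtain $\pi=\pi^0+\varepsilon$.

We must control the readings of $H$ using only $o(n)$ further nodes. To do so, we read them one binary digit at a time. Add labels $1,2,3$ with coordinate zero on $H$. For each main label $i$ and each $l\in[k]$, add a label $(i,l)$ with
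$$\pi_{(i,l)}(v)=\varepsilon_i(v)\bmod2^l ,$$
and let $(i,0)$ denote label $1$. Give the nodes of $H$ ports for all labels. Along an arc of $H$, the coordinate of its own label increases by more than $3T$, and every other coordinate by less than $3T$. So each arc is tight for its label.

Call the pairs $((i,l+1),(i,l))$ for $0\le l<k$ and the pairs $(i,(i,k))$ *consecutive*. At each node of $H$, the corresponding readings have values in $\{0,2^l\}$ and in $\{0,\pm2^{k+1}\}$, respectively.

Add an origin, a variable $\xi$ at a node $u$, and the arc $ou$. Create variables equal to $2^l\xi$ for $l\le k+1$. For each consecutive pair $(j,j')$ and each of its at most three possible values $\nu$, add a node $z$ with ports $j$ and $j'$. Put $\pi_j(z)=\nu$ and $\pi_{j'}(z)=0$, make its other coordinates sufficiently large, and impose $\langle z;j,j'\rangle=\nu\xi$ by Lemma 8.

Add an arc from $z$ to every node $v$ of $H$ with $\pi_j(v)-\pi_{j'}(v)=\nu$. It is tight for both $j$ and $j'$, so $\langle v;j,j'\rangle=\nu\xi$ in every solution. Summing over consecutive pairs gives $p_i(v)-p_1(v)=\xi\pi_i(v)$ for every main label $i$ and every node $v$ of $H$.

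Observation 14 now gives a facet whose representations all have at least
$$g(g-1)\Delta^2-\tfrac52g\Delta^2=(g\Delta)^2\Big(1-\frac{7}{2g}\Big)$$
different entries.

The number of labels and the number of nodes outside $H$ are $O(g^2\log n)$, independently of $\Delta$. So the graph has $O(n^{2/3}\log n)$ red edges and $2g\Delta+O(n^{2/3}\log n)$ vertices. We can choose $\Delta$ so that there are at most $n$ vertices and $g\Delta=n/2-O(n^{2/3}\log n)$. The bound above is then $n^2/4-O(n^{5/3}\log n)$. ∎
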